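\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Def}{Def}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dimensions and nonreducedness of moduli components]{Moduli components
of stable rank 2 bundles on $\mathbb{P}^3$: prescribed dimension and
nonreduced structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{B}(e,n)$ be the moduli scheme of stable rank 2 vector bundles on
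$\mathbb{P}^3$ with $c_1=e\in\{-1,0\}$ and $c_2=n$, where $n$ is even if
$e=-1$. We prove that, for all large $n$, every integer between $80n$ and
$\frac34n^2-O(n^{3/2})$ is the dimension of a generically smooth irreducible
component of $\mathcal{B}(e,n)$. We also prove that $\mathcal{B}(0,n)$ has a
generically nonreduced component for each $n\ge6$, $n\ne9$, and that
$\mathcal{B}(-1,n)$ has one for each even $n\ge8$. Both results come from
symplectic monads which modify a given bundle along a plane, and whose
deformations we compute in terms of that bundle and its plane section.
\end{abstract}

\maketitle

\section{Introduction}\label{section 1}

Let $e\in\{-1,0\}$, and denote by $\calb(e,n)$ the moduli scheme of stable
rank 2 vector bundles on $\PP^3$ with $c_1=e$ and $c_2=n$. Its irreducible
components have dimension at least $8n-3+2e$, and R.~Hartshorne \cite{H-vb}
found components of exactly this dimension, starting from disjoint lines for
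$e=0$ and from disjoint conics for $e=-1$. Two basic questions about the other
components are which dimensions they can have and whether they are reduced.

Components of larger dimension have been found one series at a time. For odd
$n$, W.~Barth and K.~Hulek \cite{BH} constructed a family of dimension
$\frac14(3n^2+14n+15)$ in $\calb(0,n)$, which is a component by \cite{ES}.
L.~Ein \cite{Ein} placed it in a series depending on three integers. Monads
whose middle term is a nonsplit symplectic bundle of rank 4 were used in
\cite{AJTT}. With such monads A.~Tikhomirov, S.~Tikhomirov and D.~Vasiliev
\cite{TTV} obtained a component of $\calb(0,n)$ of dimension larger than
$8n-3$ for each $n\ge146$, and a component of $\calb(-1,n)$ of dimension
larger than $8n-5$ for a set of even $n$ of density one. More components were
recently given in \cite{FS}. For a fixed $n$, these series realize only
scattered values of the dimension.

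On the second question, analogues of Mumford's nonreduced component of the
Hilbert scheme \cite{Mu} were found by J.~O.~Kleppe \cite{Kl} for reflexive
sheaves with $c_3>0$, and by A.~Lavrov \cite{La} for torsion free sheaves with
$c_1=c_3=0$, $c_2=14$. The sheaves in these components are not locally free.

The first main result of this article, Theorem \ref{Thm A}, says that almost
every integer between the expected dimension and the Barth--Hulek dimension
occurs. Precisely, there is an absolute constant $C$ such that, for all large
$n$ (even if $e=-1$), each integer $D$ with
$$
80n\le D\le\tfrac34n^2-Cn^{3/2}
$$
is the dimension of a generically smooth component of $\calb(e,n)$. We do not
decide which of the remaining $O(n^{3/2})$ values occur. The second main
result, Theorem \ref{Thm B}, gives a generically nonreduced component of
$\calb(0,n)$ for each $n\ge6$ other than $9$, and of $\calb(-1,n)$ for each
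even $n\ge8$. The components of $\calb(0,n)$ are classified for $n\le5$ (see
\cite{AJTT}), so nonreduced components appear immediately after this range.

Both theorems rest on one operation. Given a stable bundle $G$, a plane $H$
and a suitable integer $b$, we build a monad with a twisted symplectic middle
term of rank 4. Its cohomology bundle $E$ agrees with $G$ off $H$. If
$H^1(G_H(-b))=0$, the deformation space of $E$ is smooth over that of $G$
(Theorem \ref{Thm smooth}). The hypotheses concern only a plane section, so
the operation can be repeated with slowly increasing $b$. The resulting
dimensions are values of a quadratic polynomial in many variables. If
$H^1(G_H(-b))\ne0$ and $G$ has no obstruction space, this group supplies
additional tangent vectors $\eta$, which are obstructed by $\eta\wedge\eta$.

The use of rank 4 symplectic monads and of their symmetric squares is taken
from \cite{AJTT} and \cite{TTV}. For trivial $G$ our monad is that of
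\cite{BH}. Modification along an unstable plane goes back to Hartshorne's
reduction step \cite{H-ref}. Sums of squares were used in a similar way by
L.~Gruson and C.~Peskine \cite{GP} to realize the genera of space curves.

The article is arranged as follows. Section \ref{section 2} treats the plane
sections of Hartshorne's bundles, which serve as our initial bundles $G$.
Section \ref{section 3} contains the construction of $E$ and the study of its
deformations. Theorems \ref{Thm A} and \ref{Thm B} are proved in Sections
\ref{section 4} and \ref{section 5}. Section \ref{section 6} lists the first
examples.

\medskip\noindent
\textbf{Conventions and notation}.
\begin{itemize}
\item The base field is $\CC$, and $e\in\{-1,0\}$ is fixed. A positive integer
is \emph{admissible} if $e=0$, or if $e=-1$ and it is even.
\item For a rank 2 bundle $G$ with $c_1=e$ we fix a nondegenerate skew form
$\langle\ ,\ \rangle:G\otimes G\to\calo(e)$ and put $\ad G=S^2G(-e)$. If $G$
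is stable, $H^1(\ad G)$ is the tangent space of the moduli scheme at $[G]$.
\item $G_X$ is the restriction of $G$ to a subscheme $X$. For a complex of
sheaves, $H^i$ means hypercohomology.
\end{itemize}

\section{Some properties of plane sections}\label{section 2}

Let $G$ be a rank 2 bundle on $\PP^3$ with $c_1=e$, $c_2=m$, and let $H$ be a
plane. Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
\chi(G_H(j))=(j+1)(j+2+e)-m,\qquad h^i(G_H(j))=h^{2-i}(G_H(-j-3-e)).
\end{equation}
For $b\ge1$ we consider two conditions on the pair $(G,H)$:
\begin{align*}
&(A_b)\qquad h^0(G_H(-b))=0,\qquad h^1(G_H(b-e))=0;\\
&(B_b)\qquad h^0(G_H(-b))=0,\qquad h^1(G_H(j))=0\ \text{ for all }j\ge b-3-e.
\end{align*}
The common first equality gives $h^2(G_H(j))=0$ for $j\ge b-3-e$. By
Castelnuovo--Mumford regularity, $(A_b)$ therefore implies that $G_H(b+1-e)$
is globally generated and has no higher cohomology. For the same reason it
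suffices to test $j=b-3-e$ and $j=b-2-e$ in $(B_b)$. Thus both conditions are
open in families of pairs $(G,H)$. Note that $(B_b)$ implies $(A_b)$,
$(B_{b+1})$ and $h^1(G_H(-b))=0$.

Fix a plane $H$ and an admissible $m$. Let $Z\subset H$ be a set of $m+1-e$
general points. Then, for each $j\ge0$, any subset of at most
$\binom{j+2}{2}$ of them imposes independent conditions on forms of degree
$j$. Choose a curve $Y$ meeting $H$ transversally in $Z$ which is a disjoint
union of lines if $e=0$, and of smooth conics if $e=-1$. Extensions
\begin{equation}\label{Serre}
0\to\calo(e-1)\to G\to\cali_Y(1)\to0
\end{equation}
are classified by $H^0(\omega_Y(2+e))\simeq H^0(\calo_Y)$, with one coordinate
for each component of $Y$. If all coordinates are nonzero, $G$ is a stable
bundle with $c_1=e$, $c_2=m$ \cite[Examples 4.3.1, 4.3.2]{H-vb}. We call it a
\emph{Hartshorne bundle}. Part (i) of the next proposition is also due to
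Hartshorne.

\begin{proposition}\label{Prop seed}
Let $G$ be a Hartshorne bundle as above.
\begin{itemize}
\item[(i)] One has $h^1(G(j))=0$ for $j\le-2$, $h^2(\ad G)=0$ and
$h^1(\ad G)=8m-3+2e$.
\item[(ii)] The pair $(G,H)$ satisfies $(A_b)$ if
$m+1-e\le\binom{b+3-e}{2}$, and it satisfies $(B_b)$ if
$m+1-e\le\binom{b-e}{2}$.
\item[(iii)] If $b\ge2$ and $m\le\binom{2b-1-e}{2}$, the extension
\eqref{Serre} can be chosen so that
\begin{equation}\label{aniso}
\eta\wedge\eta\ne0\ \text{ in }H^2(\calo_H(e-2b))\quad
\text{for all }0\ne\eta\in H^1(G_H(-b)).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) The group $H^1(G(j))$ injects into $H^1(\cali_Y(j+1))$, which vanishes for
$j\le-2$ because $Y$ is reduced. By duality, $h^2(G(-1))=h^2(G(1-e))=0$. The
bundle $G_Y(1-e)$ is the normal bundle of $Y$ and has no $H^1$, so
$h^2(\cali_Y\otimes G(1-e))=0$. Tensoring \eqref{Serre} with $G(-e)$ now gives
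$h^2(\mathcal{E}nd\,G)=0$. The value of $h^1(\ad G)$ follows from
Riemann--Roch.

(ii) Restrict \eqref{Serre} to $H$. We get $h^0(G_H(-b))=0$, and $H^1(G_H(j))$
injects into $H^1(\cali_{Z,H}(j+1))$. The latter group vanishes when $j\ge-1$
and $\binom{j+3}{2}\ge m+1-e$.

(iii) Consider the Koszul complex
$$
M=[\calo_H(e-1)\to G_H\to\calo_H(1)]
$$
in degrees $-1,0,1$. It is quasi-isomorphic to $\calo_Z(1)[-1]$, so a choice
of homogeneous coordinates for the points of $Z$ identifies each $H^1(M(j))$
with $\CC^Z$. The self-duality $M\otimes M\to\calo_H(e)$ gives a perfect
pairing
$$
H^1(M(-b))\times H^1(M(b-3-e))\to H^2(\calo_H(-3))=\CC.
$$
Summands supported at different points are orthogonal. Hence the pairing has
the form $\sum_{p\in Z}\varepsilon_pw_pw'_p$ with all $\varepsilon_p\ne0$.
Pairing with the last term of $M$ is the projection $M\to\calo_H(e-1)[1]$,
which represents the restriction of the class of \eqref{Serre}. So, up to a
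nonzero factor independent of this class, $\varepsilon_p$ is its coordinate at
the component of $Y$ through $p$.

On the subcomplex $M^+=[G_H\to\calo_H(1)]$ the self-duality factors through
the wedge product of $G_H$. Line bundles on $H$ have no $H^1$. Therefore a
class $0\ne\eta\in H^1(G_H(-b))$ lifts to $H^1(M^+(-b))$, and the image
$w\in\CC^Z$ of the lift is nonzero. For forms $f$ of degree $b-2-e$ and
$\varphi$ of degree $2b-3-e$ we obtain
$$
\sum_p\varepsilon_pw_pf(p)=0,\qquad
\sum_p\varepsilon_pw_p^2\varphi(p)=\varphi\cdot(\eta\wedge\eta).
$$
Thus, if $\eta\wedge\eta=0$, the vectors $u=(\varepsilon_pw_p)$ and
$\kappa=(\varepsilon_pw_p^2)$ are nonzero linear relations between the values
on $Z$ of forms of degree $b-2-e$ and $2b-3-e$, respectively. They satisfy
$u_p^2=\varepsilon_p\kappa_p$.

Let $Y_1$ be a component of $Y$, and multiply the coordinates of the extension
class at all other components by $t\ne0$. Suppose that \eqref{aniso} fails for
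every $t$, and let $u(t)$, $\kappa(t)$ be the resulting relations. Along some
sequence $t\to0$ they converge in $\PP(\CC^Z)$ to relations $\bar u$,
$\bar\kappa$. As $Z$ is general, $\bar\kappa$ has more than
$\binom{2b-1-e}{2}\ge m$ nonzero coordinates. Only $m$ points of $Z$ lie off
$Y_1$, so $\bar\kappa_p\ne0$ for some $p\in Y_1$. For $q\notin Y_1$ we then
have
$$
\frac{u_q(t)^2}{u_p(t)^2}=
t\,\frac{\varepsilon_q\kappa_q(t)}{\varepsilon_p\kappa_p(t)}\longrightarrow0.
$$
So $\bar u$ involves at most $1-e\le\binom{b-e}{2}$ points, which is
impossible for general $Z$.
\end{proof}

\section{Construction of stable rank two bundles with an unstable plane}
\label{section 3}

Let $[G]\in\calb(e,m)$, let $H=\{h=0\}$ be a plane, and assume $(A_b)$. Since
$G_H(b+1-e)$ is globally generated, we can choose
\begin{equation}\label{data}
\sigma\in H^0(G_H(b+1-e)),\qquad \psi\in H^0(\calo_{\PP^3}(2b+1-e))
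\end{equation}
without common zeros on $H$. Then $\sigma$ has finitely many zeros. Since
$h^1(G_H(b-e))=0$, we can also choose an extension $\tilde\sigma$ of $\sigma$
to the double plane $2H=\{h^2=0\}$.

Lift $\tilde\sigma$ to sections $\sigma_i$ of $G(b+1-e)$ on the members $U_i$
of an affine cover of $\PP^3$, and write $\sigma_j-\sigma_i=h^2\rho_{ij}$. On
$U_i\cap U_j$ define an automorphism of $\calo(b)\oplus G\oplus\calo(e-b)$ by
$$
T_{ij}(x,g,y)=\bigl(x-h\langle g,\rho_{ij}\rangle+
\langle\sigma_i,\rho_{ij}\rangle y,\ \ g+hy\rho_{ij},\ \ y\bigr).
$$
Substitution shows that $T_{jk}T_{ij}=T_{ik}$, that
$T_{ij}(\psi,\sigma_i,h)=(\psi,\sigma_j,h)$, and that $T_{ij}$ preserves the
form $xy'-x'y+\langle g,g'\rangle$. We obtain a rank 4 bundle $F$ with a
symplectic form valued in $\calo(e)$. It has a line subbundle $L=\calo(b)$
with $L^\perp/L=G$ and $F/L^\perp=\calo(e-b)$. The triples
$(\psi,\sigma_i,h)$ glue to a nowhere vanishing section $s$ of $F(b+1-e)$.
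Hence we have an anti-self-dual monad, placed in degrees $-1,0,1$:
\begin{equation}\label{monad}
K:\quad\calo(e-b-1)\xrightarrow{\ s\ }F\xrightarrow{\ {}^ts\ }\calo(b+1),
\qquad{}^ts(x,g,y)=hx+\langle g,\sigma_i\rangle-\psi y.
\end{equation}
Its cohomology is a rank 2 bundle $E$, which we call a
\emph{$b$-modification} of $G$. Its Chern classes are
\begin{equation}\label{c2}
c_1(E)=e,\qquad c_2(E)=n:=m+2b+1-e.
\end{equation}

For $j\le0$ all sections of $F(j)$ lie in $L(j)$, where ${}^ts$ is
multiplication by $h$. Hence $h^0(E)=0$, so $E$ is stable, and
\begin{equation}\label{spec}
h^1(E(j))=h^1(G(j))+h^0(\calo_H(b+1+j)),\qquad j\le0.
\end{equation}
The subbundle $L_H$ gives a nonzero section of $E_H(-b)$, so $H$ is an
unstable plane of $E$. The next proposition allows us to repeat the
construction.

\begin{proposition}\label{Prop iterate}
If $G$ satisfies $(B_{b+2})$ on some plane, then $E$ satisfies $(B_{b+3})$ on
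a general plane.
\end{proposition}

\begin{proof}
For a general plane $H'$, the pair $(G,H')$ satisfies $(B_{b+2})$, and
$\sigma$ has no zeros on the line $l=H\cap H'$. From $h^0(F_{H'}(-b-3))=0$ we
get $h^0(E_{H'}(-b-3))=0$.

Let $j\ge b-e$. Then $h^1(F_{H'}(j))=0$ and $h^2(\calo_{H'}(e-b-1+j))=0$. So
$H^1(E_{H'}(j))$ is the cokernel of
$$
{}^ts:\ H^0(F_{H'}(j))\to H^0(\calo_{H'}(b+1+j)).
$$
The sections of $L_{H'}(j)$ give all multiples of $h$. Modulo $h$, the
sections of $L^\perp_{H'}(j)$ give the image of the composition
$$
H^0(G_{H'}(j))\to H^0(G_l(j))
\xrightarrow{\langle\,\cdot\,,\sigma\rangle}H^0(\calo_l(b+1+j)).
$$
The first arrow is onto because $h^1(G_{H'}(j-1))=0$. The second is onto
because the kernel $\calo_l(e-b-1+j)$ of the corresponding surjection of
sheaves has degree at least $-1$. Thus $h^1(E_{H'}(j))=0$.
\end{proof}

We turn to the deformations of $E$. The complex $K$ carries a nondegenerate
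graded skew form $K\otimes K\to\calo(e)$. Let $\fg\subset\mathcal{E}nd\,K$ be
the sheaf of differential graded (dg) Lie algebras of skew-adjoint
endomorphisms. As a complex, $\fg$ is the graded symmetric square $S^2K(-e)$,
and its only cohomology sheaf is $\ad E$.

The subcomplexes
$$
W_{-1}=[L\to\calo(b+1)]\ \subset\
W_0=W_{-1}^\perp=[L^\perp\to\calo(b+1)]\ \subset\ W_1=K
$$
have successive quotients $Q$, $G$, $P$, where
\begin{align*}
Q&=[\calo(b)\xrightarrow{h}\calo(b+1)]\simeq\calo_H(b+1)[-1],\\
P&=[\calo(e-b-1)\xrightarrow{h}\calo(e-b)]\simeq\calo_H(e-b).
\end{align*}
Let $\fg_k\subset\fg$ consist of the endomorphisms which send each $W_i$ into
$W_{i+k}$. This is an increasing filtration by subcomplexes, and
$[\fg_k,\fg_l]\subset\fg_{k+l}$. Up to quasi-isomorphism, its quotients are
\begin{equation}\label{graded}
\begin{aligned}
\gr_2&=S^2P(-e)&&\simeq\ \calo_H(e-2b),\\
\gr_1&=P\otimes G(-e)&&\simeq\ G_H(-b),\\
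\gr_0&=\ad G\oplus(P\otimes Q)(-e)&&\simeq\
\ad G\oplus\calo_H\oplus\calo_H(1)[-1],\\
\gr_{-1}&=Q\otimes G(-e)&&\simeq\ G_H(b+1-e)[-1],\\
\gr_{-2}&=S^2Q(-e)&&\simeq\ \calo_H(2b+1-e)[-1].
\end{aligned}
\end{equation}
Here $S^2P=[\calo(2e-2b-1)\to\calo(2e-2b)]$ and
$S^2Q=[\calo(2b)\to\calo(2b+1)]$, both differentials being nonzero scalar
multiples of $h$. Put $\fp=\fg_0$. It is a dg Lie subalgebra of $\fg$, and its
action on $W_0/W_{-1}$ is a homomorphism $\fp\to\ad G$. Put also
\begin{equation}\label{delta}
\delta(b)=3b^2+(10-3e)b+11-6e.
\end{equation}

\begin{proposition}\label{Prop coh}
Under the condition $(A_b)$ the following hold.
\begin{itemize}
\item[(i)] $H^0(\fp)=0$, and there is an exact sequence
$$
0\to H^1(\fp)\to H^1(\ad E)\to H^1(G_H(-b))\to H^2(\fp)\to H^2(\ad E).
$$
\item[(ii)] The map $H^1(\fp)\to H^1(\ad G)$ is surjective with kernel of
dimension $\delta(b)-m$, and the map $H^2(\fp)\to H^2(\ad G)$ is injective.
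\item[(iii)] If $\xi\in H^1(\ad E)$ satisfies $[\xi,\xi]=0$, then its image
$\eta\in H^1(G_H(-b))$ satisfies $\eta\wedge\eta=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{graded}, $H^i(\fg/\fp)=0$ for $i\le0$, and
$H^1(\fg/\fp)=H^1(G_H(-b))$. Also $H^0(\fg)=H^0(\ad E)=0$ by stability. Now
take the long exact sequence of $\fp\subset\fg$.

(ii) Let $\fn$ be the kernel of $\fp\to\ad G$. By (i), $H^0(\fn)=0$. The
sheaves $\calo_H$, $\calo_H(1)$, $G_H(b+1-e)$ and $\calo_H(2b+1-e)$ have no
higher cohomology. So \eqref{graded} gives $H^i(\fn)=0$ for $i\ne1$, and by
\eqref{RR}
$$
h^1(\fn)=-\chi(\fn)=-1+3+\bigl((b+2-e)(b+3)-m\bigr)+\binom{2b+3-e}{2}
=\delta(b)-m.
$$
Since $H^0(\ad G)=0$, the claim follows from the long exact sequence of
$\fn\subset\fp$.

(iii) As $H^1(\gr_2)=0$, the class $\xi$ comes from $H^1(\fg_1)$. Therefore
the image of $[\xi,\xi]$ in $H^2(\gr_2)$ is the square of $\eta$ under the
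induced bracket $\gr_1\otimes\gr_1\to\gr_2$. Up to a nonzero constant, this
bracket is the multiplication $P\otimes P\to S^2P$ tensored with the form of
$G$. Under \eqref{graded} it becomes the wedge product
$G_H(-b)\otimes G_H(-b)\to\calo_H(e-2b)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{Thm smooth}
Suppose that $(G,H)$ satisfies $(B_b)$, and let $E$ be a $b$-modification of
$G$ along $H$. Then
$$
\widehat{\calo}_{\calb(e,n),[E]}\simeq
\widehat{\calo}_{\calb(e,m),[G]}[[t_1,\dots,t_{\delta(b)-m}]].
$$
\end{theorem}

\begin{proof}
For a bounded complex $\mathfrak a$ of vector bundles with an $\calo$-bilinear
dg Lie bracket, let $\Def_{\mathfrak a}$ be the deformation functor of its
Dolbeault dg Lie algebra. The cohomology of this algebra is
$H^\bullet(\mathfrak a)$. We use the following standard criterion
\cite[Theorem 3.1]{Ma}. A homomorphism of dg Lie algebras which is surjective
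on $H^1$ and injective on $H^2$ induces a smooth morphism of deformation
functors. If it is also injective on $H^1$ and surjective on $H^0$, it induces
an isomorphism. Since line bundles on $\PP^3$ are rigid, $\Def_{\ad E}$ and
$\Def_{\ad G}$ are the deformation functors of $E$ and $G$. They are
prorepresented by the completed local rings of the moduli schemes at $[E]$ and
$[G]$ \cite[Theorem 4.5.1]{HL}.

We first check that $\Def_\fg\simeq\Def_{\ad E}$. Let $I\subset K$ be the
acyclic subcomplex $[\calo(e-b-1)\to\operatorname{im}s]$. Then $I^\perp/I=E$,
and $K/I^\perp$ is acyclic. Let $\fg'\subset\fg$ be the stabilizer of $I$. The
cokernel of $\fg'\to\fg$ and the kernel of the surjection $\fg'\to\ad E$ are
filtered by twists of tensor products and symmetric squares having $I$ or
$K/I^\perp$ as a factor. They are therefore acyclic, and both homomorphisms
are quasi-isomorphisms.

Since $h^1(G_H(-b))=0$, Proposition \ref{Prop coh}(i) shows that
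$\Def_\fp\to\Def_\fg$ is an isomorphism. By Proposition \ref{Prop coh}(ii),
the morphism $\Def_\fp\to\Def_{\ad G}$ is smooth of relative dimension
$\delta(b)-m$. The theorem follows.
\end{proof}

\begin{remark}
Any stable bundle satisfies $(B_b)$ for large $b$. Applying the theorem once
or twice, we see that every singularity of $\calb(e,m)$ recurs, up to a smooth
factor, in $\calb(e,n)$ for all large admissible $n$.
\end{remark}

\section{Construction of components of prescribed dimension}\label{section 4}

We first iterate Theorem \ref{Thm smooth}. For $i\ge1$ put
$$
q_i(b)=\delta(b)+(i-8)(2b+1-e)=3b^2+(2i-6-3e)b+(1-e)i+3+2e.
$$

\begin{proposition}\label{Prop series}
Let $m$ be admissible, and let $b_1,\dots,b_r$ be positive integers with
$\binom{b_1-e}{2}\ge m+1-e$ and $b_{i+1}\ge b_i+3$. Put
\begin{equation}\label{n}
n=m+\sum_{i=1}^r(2b_i+1-e).
\end{equation}
Then $\calb(e,n)$ has a generically smooth irreducible component of dimension
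\begin{equation}\label{dim}
(8-r)n-3+2e+\sum_{i=1}^rq_i(b_i).
\end{equation}
\end{proposition}

\begin{proof}
Let $G_0$ be a Hartshorne bundle with $c_2=m$. By Proposition \ref{Prop seed}
it satisfies $(B_{b_1})$, and $\calb(e,m)$ is smooth of dimension $8m-3+2e$ at
$[G_0]$. If $G_{i-1}$ satisfies $(B_{b_i})$ on a plane, let $G_i$ be a
$b_i$-modification along this plane. By Proposition \ref{Prop iterate}, $G_i$
satisfies $(B_{b_i+3})$ on a general plane, so the process continues. By
Theorem \ref{Thm smooth}, $\calb(e,n)$ is smooth at $[G_r]$ of dimension
$$
8m-3+2e+\sum_{i=1}^r\bigl(\delta(b_i)-c_2(G_{i-1})\bigr).
$$
Substituting $c_2(G_{i-1})=n-\sum_{j\ge i}(2b_j+1-e)$ and $m=c_2(G_0)$ gives
\eqref{dim}.
\end{proof}

\begin{theorem}\label{Thm A}
There are absolute constants $C$ and $n_0$ with the following property. For
every admissible $n\ge n_0$ and every integer $D$ such that
$$
80n\le D\le\tfrac34n^2-Cn^{3/2},
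$$
the scheme $\calb(e,n)$ has a generically smooth irreducible component of
dimension $D$.
\end{theorem}

\begin{proof}
We choose $r$ and $b_1,\dots,b_r$ so that \eqref{dim} equals $D$, and then
define $m$ by \eqref{n}. Throughout, $n$ is large, and the implied constants
are absolute and do not depend on $C$. If $e=0$, take $r=13$. If $e=-1$, take
$r\in\{13,14\}$ with $r+D$ odd. Put
$$
u=\lceil\sqrt{2n}\,\rceil+1,\qquad v=\lceil10D^{1/4}\rceil,\qquad
\beta_i=u+iv,
$$
$$
R=D-(8-r)n+3-2e-\sum_{i<r}q_i(\beta_i).
$$

\emph{Choice of $b_r$.} Each $q_i(\beta_i)$, and also $q_r(\beta_r+17)$,
equals $6n+O(D^{3/4})$. Since $5r+8\le78$ and $D\ge80n$, we have
$$
R-q_r(\beta_r+17)=D-(5r+8)n+O(D^{3/4})\ge D/40-O(D^{3/4})>0.
$$
So the largest integer $b^*$ with $q_r(b^*)\le R$ satisfies
$b^*\ge\beta_r+17$.

The linear coefficient $\lambda$ of $q_r$ is $20$, $23$ or $25$, hence is
prime to 3. The identity $q_r(b)-q_r(b')=(b-b')(3b+3b'+\lambda)$ shows that
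$q_r$ permutes the residues modulo 9. If $e=0$, it also permutes the residues
modulo 2. If $e=-1$, all values of all $q_i$ are odd and $n$ is even, so
$R\equiv D+r\equiv q_r(b)\pmod2$ for every $b$. In both cases there is $b_r$
with $b^*-17\le b_r\le b^*$ and $q_r(b_r)\equiv R\pmod{18}$. Then
$b_r\ge\beta_r$ and $q_r(b_r)\le R<q_r(b_r+18)$, whence
\begin{equation}\label{N}
R-q_r(b_r)=18N,\qquad 0\le N\le6b_r+79.
\end{equation}
The numbers $q_i(\beta_i)$ are positive, so
\begin{equation}\label{br}
3b_r^2\le R\le D+6n+5.
\end{equation}
In particular $b_r\le\sqrt D$ and $N\le9\sqrt D$.

\emph{Choice of the other $b_i$.} By Lagrange's theorem,
$N=y_1^2+y_2^2+y_3^2+y_4^2$ with integers $y_k\ge0$. Necessarily
$y_k\le3D^{1/4}\le3v/10$. For $k=1,\dots,4$ put
$$
b_{3k-2}=\beta_{3k-2}+y_k,\qquad b_{3k-1}=\beta_{3k-1}-2y_k,\qquad
b_{3k}=\beta_{3k}+y_k.
$$
If $r=14$, put $b_{13}=\beta_{13}$. We have
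$$
q_i(\beta_i+x)=q_i(\beta_i)+(6\beta_i+2i-6-3e)x+3x^2.
$$
The coefficient of $x$ is an affine function of $i$, so the linear terms
cancel within each triple. Therefore
$$
\sum_{i<r}q_i(b_i)=\sum_{i<r}q_i(\beta_i)+18N,
$$
and by \eqref{N} the number \eqref{dim} equals $D$.

\emph{Verification of the hypotheses.} By construction $b_1\ge u$ and
$b_{i+1}-b_i\ge v/10\ge3$. Since $D\le n^2$, there is an absolute constant
$C'$ with $\sum_{i<r}(2b_i+1-e)\le C'\sqrt n$. Take $C=2C'+2$. From \eqref{br}
and the upper bound on $D$ we get $4b_r^2\le n^2-Cn^{3/2}$, hence
$2b_r\le n-\frac C2\sqrt n$. The integer $m$ defined by \eqref{n} therefore
satisfies $m\ge\sqrt n-2>0$, and it is even if $e=-1$. Finally,
$$
\binom{b_1-e}{2}\ge\binom u2\ge n\ge m+1-e.
$$
Proposition \ref{Prop series} now gives the required component.
\end{proof}

\section{Construction of generically nonreduced components}\label{section 5}

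We now take $b$ so small that $(B_b)$ fails while $(A_b)$ still holds.

\begin{proposition}\label{Prop nonred}
Let $b\ge2$, and let $m$ be admissible with
\begin{equation}\label{range}
(b-1)(b-2-e)<m\le\binom{2b-1-e}{2},\qquad m+1-e\le\binom{b+3-e}{2}.
\end{equation}
Let $G$ be a Hartshorne bundle with $c_2=m$ satisfying \eqref{aniso}, and let
$E$ be a $b$-modification of $G$ along $H$. Then $[E]$ lies on a generically
nonreduced irreducible component of $\calb(e,m+2b+1-e)$ of dimension
$$
d=7m-3+2e+\delta(b).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{Prop seed}, such a bundle $G$ exists and satisfies
$(A_b)$. Write $\calb=\calb(e,m+2b+1-e)$.

The tangent cone of $\calb$ at $[E]$ is contained in the set of
$\xi\in H^1(\ad E)$ with $[\xi,\xi]=0$. By \eqref{aniso} and Proposition
\ref{Prop coh}, this set lies in the subspace $H^1(\fp)$, whose dimension is
$h^1(\ad G)+\delta(b)-m=d$. Hence
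\begin{equation}\label{upper}
\dim_{[E]}\calb\le d.
\end{equation}

Next we vary the data defining $E$. Choose coordinates with $H=\{x_0=0\}$.
Adding a multiple $hz$ of $h$ to $\psi$ does not change $E$, as the
automorphism $(x,g,y)\mapsto(x+zy,g,y)$ of $F$ shows. So we may take $\psi$ to
be a form in $x_1,x_2,x_3$. Let $U$ be a smooth connected \'etale
neighbourhood of $[G]$ in $\calb(e,m)$ which carries a universal family. Let
$X$ be the variety of quadruples $(G',h',\tilde\sigma',\psi')$ such that:
\begin{itemize}
\item $G'\in U$ and $h^2(\ad G')=h^1(G'(-b-1))=0$;
\item $h'=x_0+t_1x_1+t_2x_2+t_3x_3$ defines a plane $H'$ on which $G'$
satisfies $(A_b)$;
\item $\tilde\sigma'\in H^0(G'_{2H'}(b+1-e))$, and $\psi'$ is a form of degree
$2b+1-e$ in $x_1,x_2,x_3$ having no common zeros with
$\sigma'=\tilde\sigma'|_{H'}$.
\end{itemize}
By base change, $X$ is open in a vector bundle over an open subset of
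$U\times\mathbb A^3$. It is irreducible, and
$$
\dim X=d+1+h^0(G_H(b-e)).
$$
The construction of Section \ref{section 3} works in families. It gives a
morphism $\Phi:X\to\calb$ whose image contains $[E]$.

We bound the fibres of $\Phi$. To shorten notation, let
$(G,h,\tilde\sigma,\psi)$ and $(G',h',\tilde\sigma',\psi')$ denote, for the
moment, any two points of one fibre. The bundles $F(-b-1)$ and $F'(-b-1)$ have
neither $H^0$ nor $H^1$. By the Barth--Hulek lemma \cite[Ch.~II, Lemma
4.1.3]{OSS}, these vanishings ensure that an isomorphism of the cohomology
bundles lifts to an isomorphism of the monads \eqref{monad}. Let $f:F\to F'$
be its middle component. The spaces $\mathrm{Hom}(\calo(b),F')$ and
$\mathrm{Hom}(F,\calo(e-b))$ are one-dimensional, so $f$ respects the flags
$L\subset L^\perp$. It follows that $G\simeq G'$ and $h=h'$. Identify $G$ with
$G'$, and scale $f$ so that it induces the identity on $G$. Locally
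$$
f(x,g,y)=(\alpha x+\mu(g)+zy,\ g+\tau y,\ \beta y)
$$
with global constants $\alpha,\beta\ne0$. Compatibility with the differentials
forces $fs=\beta s'$ and ${}^ts'\circ f=\alpha\,{}^ts$. These equations give
$$
h\tau=\beta\tilde\sigma'-\tilde\sigma\ \text{ on }2H,\qquad
\sigma'=\alpha\sigma\ \text{ and }\
\beta\psi'=\alpha\psi+\langle\tau,\sigma'\rangle\ \text{ on }H.
$$
Thus $\sigma'$ is proportional to $\sigma$, and $\tilde\sigma'$ determines
$\alpha$, $\beta$, $\tau|_H$ and then $\psi'$. So the fibres of $\Phi$ have
dimension at most $1+h^0(G_H(b-e))$, and $\dim\Phi(X)\ge d$. By \eqref{upper},
the closure of $\Phi(X)$ is an irreducible component of dimension $d$.

Finally, let $E'$ correspond to any point of $X$. Since $h^2(\ad G')=0$,
Proposition \ref{Prop coh} and \eqref{RR} give
\begin{equation}\label{tangent}
h^1(\ad E')=d+h^1(G'_{H'}(-b))\ge d+m-(b-1)(b-2-e)>d.
\end{equation}
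So $\calb$ is singular at all points of a dense subset of this component. The
component is therefore generically nonreduced.
\end{proof}

\begin{theorem}\label{Thm B}
The scheme $\calb(0,n)$ has a generically nonreduced irreducible component for
every $n\ge6$, $n\ne9$. The scheme $\calb(-1,n)$ has a generically nonreduced
irreducible component for every even $n\ge8$.
\end{theorem}

\begin{proof}
The inequalities \eqref{range} hold in the following cases.
$$
\begin{array}{c|c|c|c}
e&b&m&n\\ \hline
0&2&1,2,3&6,7,8\\
0&3&3,4,\dots,9&10,11,\dots,16\\
-1&2&2,4,6&8,10,12\\
-1&3&6,8,10&14,16,18
\end{array}
$$
It remains to treat $n\ge17$ for $e=0$, and even $n\ge20$ for $e=-1$. Let $E$
be the bundle of Proposition \ref{Prop nonred} with $b=2$ and $m\le2$. Thus
$c_2(E)\in\{6,7\}$ if $e=0$, and $c_2(E)=8$ if $e=-1$. The bundle $G$
satisfies $(B_4)$ by Proposition \ref{Prop seed}, so $E$ satisfies $(B_5)$ on
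a general plane by Proposition \ref{Prop iterate}.

For $b'\ge5$ let $E'$ be a $b'$-modification of $E$ along such a plane. The
numbers $c_2(E')=c_2(E)+2b'+1-e$ cover all remaining values of $n$. By Theorem
\ref{Thm smooth}, the completed local ring at $[E']$ is a power series ring
over the one at $[E]$. For a local ring of a scheme of finite type over $\CC$,
generic reducedness is unaffected by completion and by adjoining power series
variables. Hence $[E']$ lies on a generically nonreduced component.
\end{proof}

\section{Examples of components with small second Chern class}\label{section 6}

The spectrum of a stable bundle $E$ is the multiset of $c_2(E)$ integers $k$,
invariant under $k\mapsto e-k$, such that
$h^1(E(j))=\sum_kh^0(\calo_{\PP^1}(k+j+1))$ for $j\le-1$ (see \cite{H-ref},
\cite{HR}). By \eqref{spec}, a $b$-modification adds the string
$e-b,\dots,b$ to the spectrum. Below, exponents denote multiplicities.

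\subsection{Generically nonreduced components}
The table lists the components given by Proposition \ref{Prop nonred} for
$b=2$. In these cases $h^2(G_H(-2))=0$, so the first inequality in
\eqref{tangent} is an equality at a general point.
$$
\begin{array}{c|c|c|c|c|l}
e&n&m&\text{dimension}&h^1(\ad E)&\text{spectrum}\\ \hline
0&6&1&47&48&(-2,-1,0^2,1,2)\\
0&7&2&54&56&(-2,-1,0^3,1,2)\\
0&8&3&61&64&(-2,-1,0^4,1,2)\\
-1&8&2&64&65&(-3,-2,-1^2,0^2,1,2)\\
-1&10&4&78&81&(-3,-2,-1^3,0^3,1,2)\\
-1&12&6&92&97&(-3,-2,-1^4,0^4,1,2)
\end{array}
$$
The third row is a generically nonreduced component of the expected dimension
$8n-3$. The missing case $e=0$, $n=9$ would correspond to $m=4$. There
$\eta\wedge\eta=0$ is a system of three quadratic equations in four unknowns,
so \eqref{aniso} fails. We leave this case open.

\subsection{Generically smooth components}
The following components are given by Proposition \ref{Prop series}.
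$$
\begin{array}{c|c|c|c|c|l}
e&n&m&(b_i)&\text{dimension}&\text{spectrum of }G_r\\ \hline
0&8&1&(3)&72&(-3,-2,-1,0^2,1,2,3)\\
0&9&2&(3)&79&(-3,-2,-1,0^3,1,2,3)\\
-1&10&2&(3)&92&(-4,-3,-2,-1^2,0^2,1,2,3)\\
-1&12&4&(3)&106&(-4,-3,-2,-1^3,0^3,1,2,3)
\end{array}
$$
The first example with $r=2$ has $e=0$, $m=1$ and $(b_1,b_2)=(3,6)$. It is a
component of $\calb(0,21)$ of dimension $243$.

\end{document}
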